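\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}

\title[Dissections with prescribed volumes]{Dissections of a polyhedron into simplices of prescribed volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frolov showed that a polygon has only finitely many triangulations with
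prescribed areas, and that equal-area triangulations of a polygon with
algebraic vertices have algebraic vertices. He conjectured the same for
dissections which are not edge-to-edge. We prove both statements for
arbitrary dissections into simplices in every dimension. We also bound
the number of dissections, the degrees of their vertices, and the primes
which can occur in the denominators.
\end{abstract}

\maketitle

\section{Introduction}

The study of dissections with prescribed areas goes back to Monsky
\cite{Mon70}, who used a valuation on the real numbers to show that a
square cannot be cut into an odd number of triangles of equal area. Mead
\cite{Mea79} extended this to cubes. Most later work asks which lists of
areas occur. The polynomial relations among the areas are studied in
\cite{AP14,AP22}, almost equal areas in \cite{LRZ20}, and Stein's
generalization of Monsky's theorem was recently proved in \cite{Kra26}.
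Much less is known about how much freedom a dissection retains once the
areas are fixed.

A count of parameters suggests that for general areas there is none. Such
a count says nothing about special areas, for instance equal ones, and in
the analogous problem for edge lengths special values do produce flexible
polyhedra. In connection with questions of Kenyon, Frolov \cite{Fro23}
proved that a polygon has only finitely many \emph{triangulations} with
given areas. He also proved that a triangulation into triangles of equal
area has algebraic vertices if the polygon has. His proof uses a
projective closure of the variety of triangulations with the given areas.
The abstract of \cite{Fro23} speaks of dissections, but Theorems 1 and 2
there assume a triangulation, and in the remark following them he
conjectures that this assumption is unnecessary. We are not aware of a
corresponding result in dimension three or more, even for triangulations.

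Here we prove Frolov's conjecture, in every dimension and in a
quantitative form. Let $P\subset\R^d$ be a polyhedron, not necessarily
convex, and fix $m$ positive numbers. Our main result (Theorem
\ref{thm-main}) states that $P$ has at most
\[
  \frac{((d+1)m)!}{((d+1)!)^m}
\]
dissections into $m$ numbered simplices with these volumes. The vertices
of each of them generate an extension of degree at most $(d+1)^{(d+1)m}$
of the field over which $P$ and the volumes are defined. For dissections
of simple polygons, and for triangulations of convex polytopes of any
dimension, we lower the first bound to $C_d^m\,m!$. This bound and the
degree bound are optimal up to the base of the exponential (Remark
\ref{rem-sharp}). As a special case, the vertices of a dissection of a
lattice polytope into $m$ simplices of equal volume are integral over
$\Z[1/m!]$ (Corollary \ref{cor-equal}).

The proof of finiteness does not use the way in which the simplices are
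glued. It only uses that their moments add up to the moments of $P$. The
generating function of these moments is a well-known rational function
(see \cite{BBDKV11,GPSS18,KSS20}), and we show that, for fixed volumes,
its first $(d+1)m$ non-constant coefficients define a finite map. The
condition which makes this work is that no partial sum of the volumes
vanishes. The same condition is known to govern weighted power sums (see
\cite{SV04,BCES16}).

The equations which express the cancellation of poles in this rational
function have a counterpart in the theory of electrical networks. For
$d=1$ they take the form of the equations for harmonic functions of fixed
energy, which Abrams and Kenyon \cite{AK17} relate to tilings by
rectangles of prescribed areas. Corollary \ref{cor-affine} extends the
finiteness of such tilings to affine copies of arbitrary polyhedra.

In Section \ref{sec-moment} we introduce the moment function over an
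arbitrary field, and in Section \ref{sec-diss} we relate it to
dissections. Section \ref{sec-thm} contains the main theorem, derives it
from the results of the later sections, and discusses examples. Section
\ref{sec-equations} treats the moment equations and Section
\ref{sec-integral} proves integrality. In Section \ref{sec-corner} we
bound the number of dissections in which prescribed vertices coincide, and
in Section \ref{sec-patterns} we count the possible patterns of
coincidences.

\section{The moment function and its valuation}\label{sec-moment}

We will use the same rational function over $\R$, over $\C$ and over
residue fields of valuation rings. So let $K$ be any field.

\begin{notation}
  We fix integers $d,m\geq1$ and set $M=(d+1)m$. The entries of a vector
  $x\in K^M$ are written $x_{ij}$ with $1\le i\le m$ and $0\le j\le d$.
  For $a\in K^m$ and $S\subseteq\{1,\dots,m\}$ we put
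  $a_S=\sum_{i\in S}a_i$.
\end{notation}

\begin{definition}
  We call $a\in K^m$ \emph{non-resonant} if $a_S\neq0$ for every non-empty
  $S$. The \emph{moment function} of $a\in K^m$ and $x\in K^M$ is
  \[
    F_{a,x}(t)=\sum_{i=1}^m\frac{a_i}{(1-x_{i0}t)\cdots(1-x_{id}t)}\in K(t).
  \]
\end{definition}

Every vector of positive real numbers is non-resonant. We identify
$F_{a,x}$ with its power series
\begin{equation}\label{eq-ck}
  F_{a,x}(t)=\sum_{k\geq0}c_k(x)\,t^k,\qquad
  c_k(x)=\sum_{i=1}^m a_i\,h_k(x_{i0},\dots,x_{id}),
\end{equation}
where $h_k$ is the sum of all monomials of degree $k$. Thus $c_k$ is a
form of degree $k$ in $x$.

\begin{lemma}\label{lem-constant}
  If $a$ is non-resonant and $F_{a,x}$ is constant, then $x=0$.
\end{lemma}
\begin{proof}
  Let $S$ be the set of those $i$ for which $x_{ij}\neq0$ for some $j$.
  At $t=0$ the $i$-th summand of $F_{a,x}$ has the value $a_i$. At
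  $t=\infty$ it has the value $0$ if $i\in S$, and $a_i$ otherwise. Hence
  $a_S=F_{a,x}(0)-F_{a,x}(\infty)=0$, and $S$ is empty.
\end{proof}

Now let $\val$ be a valuation on $K$, of arbitrary rank. We define the
valuation of a polynomial in $K[t]$ as the least valuation of its
coefficients. By Gauss's Lemma this is additive on products, and so it
extends to a valuation on $K(t)$, which we again denote by $\val$.

\begin{lemma}\label{lem-gauss}
  For all $a\in K^m$ and $x\in K^M$ we have
  $\val(F_{a,x})\geq\min_i\val(a_i)$.
\end{lemma}
\begin{proof}
  The denominator of the $i$-th summand has constant term $1$, so its
  valuation is at most $0$. The summand therefore has valuation at least
  $\val(a_i)$.
\end{proof}

Note that the lemma makes no assumption on the valuations of the $x_{ij}$.

\section{Dissections and the moments of a polyhedron}\label{sec-diss}

By a \emph{polyhedron} we mean a non-empty finite union of
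$d$-dimensional simplices in $\R^d$. We write $\vol$ for $d!$ times the
Lebesgue measure.

\begin{definition}
  A \emph{dissection} of a polyhedron $P$ \emph{with volumes}
  $a\in\R_{>0}^m$ is a tuple $\sigma=(\sigma_1,\dots,\sigma_m)$ of
  $d$-simplices with pairwise disjoint interiors such that
  $P=\bigcup_i\sigma_i$ and $\vol(\sigma_i)=a_i$. Its \emph{vertices} are
  the vertices of the $\sigma_i$. It is a \emph{triangulation} if any two
  of its simplices meet in a common, possibly empty, face. We denote the
  number of dissections of $P$ with volumes $a$ by $N(P,a)$.

  We say that $P$ is \emph{defined over} a subring $R\subseteq\R$ if it has
  some dissection, into any number of simplices, with all vertices in
  $R^d$.
\end{definition}

Convex polytopes and simple polygons can be triangulated without new
vertices. They are thus defined over every ring which contains the
coordinates of their vertices.

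A \emph{framing} of a dissection is an ordering $v_{i0},\dots,v_{id}$ of
the vertices of each $\sigma_i$. There are $((d+1)!)^m$ framings. For a
framed dissection $\sigma$ and a linear form $\ell:\R^d\to\R$ we set
$\ell(\sigma)=(\ell(v_{ij}))_{i,j}\in\R^M$. To $P$ itself we attach the
series
\[
  F_{P,\ell}(t)=\sum_{k\geq0}\frac{(k+d)!}{k!}\,t^k\int_P\ell(u)^k\,du .
\]
The next lemma is classical, see e.g.\ \cite{BBDKV11}, \cite{GPSS18} or
\cite[Sect.\ 2]{KSS20}. We include the short proof.

\begin{lemma}\label{lem-moments}
  If $\sigma$ is a framed dissection of $P$ with volumes $a$, then
  $F_{a,\ell(\sigma)}=F_{P,\ell}$ for every linear form $\ell$.
\end{lemma}
\begin{proof}
  Put $x=\ell(\sigma)$ and let $\lambda_0,\dots,\lambda_d$ be the
  barycentric coordinates on $\sigma_i$. Then
  $\ell=\sum_jx_{ij}\lambda_j$, and for a multi index $\beta$ Dirichlet's
  integral gives
  \[
    \int_{\sigma_i}\lambda^\beta\,du=a_i\,\frac{\beta!}{(|\beta|+d)!}.
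  \]
  Expanding $\ell^k$ by the multinomial theorem we find
  \[
    \int_{\sigma_i}\ell^k\,du=a_i\,\frac{k!}{(k+d)!}\,h_k(x_{i0},\dots,x_{id}).
  \]
  Now sum over $i$ and compare with \eqref{eq-ck}.
\end{proof}

\begin{example}
  Let $P$ be the unit square and $\ell$ the first coordinate. Then
  $F_{P,\ell}=\sum_k(k+2)t^k=(2-t)/(1-t)^2$. Joining an interior point
  $(r,s)$ to the four corners gives triangles with volumes $r$, $1-r$, $s$
  and $1-s$, and the lemma reads
  \[
    \frac{r}{1-rt}+\frac{1-r}{(1-t)^2(1-rt)}+\frac{s+(1-s)}{(1-t)(1-rt)}
    =\frac{2-t}{(1-t)^2}.
  \]
  The poles at $t=1/r$, which come from the new vertex, cancel.
\end{example}

For the sharper bounds we have to record which poles cancel against each
other.

\begin{definition}\label{def-pattern}
  Fix a \emph{reference dissection} of $P$, with any volumes, and let
  $V_0$ be its set of vertices. The \emph{pattern} of a framed dissection
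  $\sigma$ consists of the following data. We partition the $M$ pairs
  $(i,j)$ into \emph{blocks}, where $(i,j)$ and $(i',j')$ lie in the same
  block if $v_{ij}=v_{i'j'}$. If the common vertex of a block is a point
  $p\in V_0$, we \emph{label} the block by $p$.
\end{definition}

If $P$ is a convex polytope or a simple polygon, we always take for $V_0$
the set of vertices of $P$.

\section{The main theorem}\label{sec-thm}

\begin{theorem}\label{thm-main}
  Let $P\subset\R^d$ be a polyhedron, let $a\in\R_{>0}^m$, and put
  $M=(d+1)m$.
  \begin{enumerate}
  \item[(a)] There are only finitely many dissections of $P$ with volumes
    $a$. More precisely,
    \[
      N(P,a)\le\frac{M!}{((d+1)!)^m}.
    \]
  \item[(b)] If $P$ is defined over a ring $R$, then the coordinates of
    the vertices of every such dissection are integral over the ring
    \[
      R\big[\,a_i/a_S\;\big|\;1\le i\le m,\
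      \emptyset\neq S\subseteq\{1,\dots,m\}\,\big].
    \]
  \item[(c)] If $P$ is defined over a field $K$ which contains the $a_i$,
    then the coordinates of all vertices of any one such dissection
    generate an extension of $K$ of degree at most $(d+1)^M$.
  \item[(d)] There is a constant $C_d$, depending only on $d$, with the
    following property. If $P$ is a convex polytope, then at most
    $C_d^m\,m!$ of these dissections are triangulations. If $d=2$ and $P$
    is a simple polygon, then $N(P,a)\le C_2^m\,m!$.
  \end{enumerate}
\end{theorem}

The argument has two steps. We first show that finitely many moments leave
finitely many possibilities for the vertices. Once this is known, we may
replace the moment equations by equations of degree at most $d+1$, for
which B\'ezout's bound is much smaller. The propositions quoted below are
established in Sections \ref{sec-equations}--\ref{sec-patterns},
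independently of the theorem.

\begin{proof}[Proof of Theorem \ref{thm-main}]
  (a) The vector $a$ is non-resonant. By Proposition \ref{prop-finite},
  for each linear form $\ell$ the set
  \[
    X_\ell=\{x\in\C^M\mid F_{a,x}=F_{P,\ell}\}
  \]
  has at most $M!$ elements. By Lemma \ref{lem-moments} it contains
  $\ell(\sigma)$ for every framed dissection $\sigma$ with volumes $a$.
  Taking for $\ell$ the $d$ coordinate functions, we see that the set $W$
  of all vertices of all these dissections is finite. Now choose $\ell$
  injective on $W$. Then $\ell(\sigma)$ determines the framed dissection
  $\sigma$, and so $((d+1)!)^m\,N(P,a)\le M!$.

  (b) This is Proposition \ref{prop-integral}.

  (c) Fix a reference dissection with $V_0\subset K^d$. Let $\sigma$ be a
  framed dissection with volumes $a$, and let $L$ be the field generated
  over $K$ by the coordinates of its vertices. By (b) the extension $L/K$
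  is finite, so there are exactly $[L:K]$ embeddings $\iota:L\to\C$ over
  $K$. Choose a linear form $\ell$ with rational coefficients which is
  injective on the finite subset of $\C^d$ consisting of $V_0$ and all
  points $\iota(v_{ij})$.

  Consider the corner equations attached to $\ell$ and the pattern of
  $\sigma$ (Definition \ref{def-corner}). Their coefficients lie in $K$.
  By Proposition \ref{prop-corner} they have at most $(d+1)^M$ solutions,
  and one of these is a point $(x,y)$ with $x=\ell(\sigma)$. Its
  coordinates lie in $L$ by \eqref{eq-corner1}. Each $\iota$ maps $(x,y)$
  to a solution. Two different embeddings differ on some $v_{ij}$, and by
  the choice of $\ell$ they then differ on $x_{ij}$. Hence
  $[L:K]\le(d+1)^M$.

  (d) Choose $\ell$ injective on $W\cup V_0$, with $W$ as in (a). Then
  Proposition \ref{prop-corner} shows that at most $(d+1)^M$ framed
  dissections with volumes $a$ have a given pattern. By Propositions
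  \ref{prop-plane} and \ref{prop-triang}, the dissections in question can
  be framed so that at most $B_d^m\,m!$ patterns occur, where $B_d$
  depends only on $d$. We may take $C_d=(d+1)^{d+1}B_d$.
\end{proof}

Finiteness alone can also be deduced from the valuation-theoretic part of
the theorem.

\begin{proof}[Second proof of finiteness]
  Suppose that $P$ has a dissection with volumes $a$. Then $P$ is defined
  over the countable ring generated by the coordinates of its vertices. By
  (b) there are only countably many framed dissections with volumes $a$.
  Their vertex lists form a subset of $\R^{dM}$ which is given by a first
  order formula, and is therefore semialgebraic. A countable semialgebraic
  set is finite.
\end{proof}

Part (a) of the theorem and the first statement of the next corollary, for
$d=2$, are the two assertions conjectured in \cite{Fro23}. An
\emph{$m$-equidissection} is a dissection into $m$ simplices of equal
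volume, with the numbering of the simplices forgotten.

\begin{corollary}\label{cor-equal}
  If $P$ is defined over the real algebraic numbers, then every
  equidissection of $P$ has algebraic vertices. If $P$ is defined over
  $\Z$, then the vertices of every $m$-equidissection are integral over
  $\Z[1/m!]$. A simple polygon has at most $C_2^m$ $m$-equidissections,
  and a convex $d$-polytope has at most $C_d^m$ which are triangulations.
\end{corollary}
\begin{proof}
  Here $a_i/a_S=1/|S|$, so the ring in Theorem \ref{thm-main}(b) is
  $R[1/m!]$. Each equidissection can be numbered in exactly $m!$ ways, so
  the last statement follows from Theorem \ref{thm-main}(d).
\end{proof}

\begin{corollary}\label{cor-affine}
  Let $P,Q_1,\dots,Q_m\subset\R^d$ be polyhedra and $a\in\R_{>0}^m$. There
  are only finitely many ways to write $P=P_1\cup\dots\cup P_m$ with
  disjoint interiors, where $P_i$ is an affine image of $Q_i$ of volume
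  $a_i$. In particular, $P$ has only finitely many tilings by
  parallelotopes of prescribed volumes.
\end{corollary}
\begin{proof}
  Fix a dissection of each $Q_i$. An affine map from $Q_i$ onto $P_i$
  multiplies all volumes by $a_i/\vol(Q_i)$. We thus obtain a dissection
  of $P$ whose volumes do not depend on the $P_i$, and from which the
  $P_i$ can be recovered. Now apply Theorem \ref{thm-main}(a).
\end{proof}

\begin{remark}\label{rem-sharp}
  In Corollary \ref{cor-affine} it is not enough to prescribe the
  combinatorial types of the pieces, since a general line through the
  center of a square cuts it into two quadrilaterals of equal area. Let us
  also compare the quantitative statements with examples.

  \emph{The number of dissections.} Let $P$ be a simplex with
  $\vol(P)=\sum_ia_i$. Divide one edge into segments whose lengths are
  proportional to the $a_i$, in any of the $m!$ orders, and join each
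  segment to the vertices off that edge. This gives $m!$ triangulations
  with volumes $a$. So the factor $m!$ in (d) is needed, and for fixed $d$
  the maximum of $N(P,a)$ is $m^{\Theta(m)}$.

  The number of $m$-equidissections of a triangle $v_0v_1v_2$ does grow
  exponentially. For $m\geq2$ choose $j\in\{1,2\}$, put
  $w=v_0+(v_j-v_0)/m$, cut off the triangle $v_0wv_{3-j}$, and cut
  $wv_1v_2$ into $m-1$ pieces in the same way. The first piece is the only
  one containing $v_0$, and it determines $j$. We obtain $2^{m-1}$
  different equidissections.

  \emph{The denominators.} Let $p\le m$ be a prime, and let $P$ have
  vertices $(0,0)$, $(1,0)$, $(0,1)$. Join $(0,p/m)$ to the points
  $(j/p,0)$ for $j=0,\dots,p$, and, if $p<m$, cut the remaining triangle
  into $m-p$ triangles of equal area. This is an $m$-equidissection with
  the vertex $(1/p,0)$. So every prime $p\le m$ has to be inverted in
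  Corollary \ref{cor-equal}.

  \emph{The degree.} In a triangle with rational vertices consider the
  three points whose barycentric coordinates are the cyclic shifts of
  \[
    \big(\tfrac15,\ \tfrac25+\delta,\ \tfrac25-\delta\big).
  \]
  Join them to each other, and join each of them to the two vertices
  whose coordinates are $\frac25\pm\delta$. For small $\delta$ this is a
  triangulation. Relative to the whole triangle, three of its pieces have
  area $\frac15$, three have area $\frac3{25}-\delta^2$, and the central
  one has area $\frac1{25}+3\delta^2$. If $\delta=1/\sqrt p$ for a large
  prime $p$, the areas are rational while the vertices generate
  $\Q(\sqrt p)$. Now cut a rational triangle into $k$ rational triangles
  and use a different prime in each. We get $m=7k$ rational volumes and a
  field of degree $2^k$. Taking pyramids gives the same in every dimension
  $d\geq2$, so the bound in (c) has to be exponential.

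  We do not know whether the bound $C_d^m\,m!$ holds for all dissections
  when $d\geq3$. There our best upper bound is the one in (a).
\end{remark}

\section{The moment equations}\label{sec-equations}

In this section we show that the first $M$ non-constant coefficients of
$F_{a,x}$ determine $x$ up to finitely many choices. We use B\'ezout's
inequality in the following form (see \cite{Hei83}): if the common zero
set in $\C^n$ of polynomials of degrees at most $d_1,\dots,d_r\geq1$ is
finite, then it has at most $d_1\cdots d_r$ points.

\begin{lemma}\label{lem-regular}
  If $a\in\C^m$ is non-resonant, then the forms $c_1,\dots,c_M$ of
  \eqref{eq-ck} have no common zero in $\C^M$ other than $0$.
\end{lemma}
\begin{proof}
  Let $x$ be a common zero. Then
  \[
    \big(F_{a,x}(t)-F_{a,x}(0)\big)\cdot\prod_{i,j}(1-x_{ij}t)
  \]
  is a polynomial of degree at most $M$. As a power series it is divisible
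  by $t^{M+1}$, so it is zero. Thus $F_{a,x}$ is constant, and $x=0$ by
  Lemma \ref{lem-constant}.
\end{proof}

\begin{proposition}\label{prop-finite}
  Let $a\in\C^m$ be non-resonant and $F\in\C[[t]]$. Then there are at most
  $M!$ vectors $x\in\C^M$ with $F_{a,x}=F$.
\end{proposition}
\begin{proof}
  Write $F=\sum_k\gamma_kt^k$. Every such $x$ satisfies $c_k(x)=\gamma_k$
  for $k=1,\dots,M$. Consider the projective algebraic set
  \[
    \{(z:x)\in\mathbb{P}^M_\C\mid c_k(x)=\gamma_kz^k
    \text{ for }k=1,\dots,M\}.
  \]
  By Lemma \ref{lem-regular} it does not meet the hyperplane $z=0$. A
  projective variety of positive dimension meets every hyperplane, so the
  set is finite. By B\'ezout's inequality it has at most
  $1\cdot2\cdots M$ points.
\end{proof}

\begin{remark}
  Non-resonance cannot be dropped. If $a_S=0$ with $S\neq\emptyset$, give
  all $x_{i0}$ with $i\in S$ the same value and set all other entries of
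  $x$ to zero. Then $F_{a,x}$ does not depend on that value. On the other
  hand, positivity of $a$ played no role. The finiteness statement
  therefore also holds for signed dissections, i.e.\ for identities
  $\mathbf 1_P=\sum_i\pm\mathbf 1_{\sigma_i}$ almost everywhere, as long
  as the prescribed signed volumes are non-resonant.
\end{remark}

\section{Integrality}\label{sec-integral}

We now apply Lemma \ref{lem-constant} over residue fields. Recall that the
integral closure of a subring $B$ of a field is the intersection of the
valuation rings of the field which contain $B$
(\cite[Thm.\ 10.4]{Mat86}). This way of proving integrality of geometric
quantities is familiar from the bellows theorem \cite{CSW97}.

\begin{proposition}\label{prop-integral}
  Let $P$ be defined over $R$, let $\sigma$ be a dissection of $P$ with
  volumes $a$, and let $B$ be the ring generated by $R$ and all quotients
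  $a_i/a_S$ with $S\neq\emptyset$. Then the coordinates of the vertices of
  $\sigma$ are integral over $B$.
\end{proposition}
\begin{proof}
  Let $\co$ be a valuation ring of $\R$ containing $B$, with valuation
  $\val$ and maximal ideal $\fm$. Choose a framing, let $\ell$ be a
  coordinate function, and put $x=\ell(\sigma)$. We have to show that
  $x\in\co^M$.

  Set $b=a/a_1$. All $b_i$ lie in $\co$, and so does $1/b_S=a_1/a_S$ for
  every non-empty $S$. Hence each such $b_S$ is a unit, and the reduction
  $\overline b$ is non-resonant over $\co/\fm$.

  Next take a dissection of $P$ with vertices in $R^d$. Let $D$ be the
  product of the factors $1-\ell(w)t$, over all its simplices and all
  their vertices $w$. Then $D\in\co[t]$ and $D(0)=1$, so $\val(D)=0$.
  Applying Lemma \ref{lem-moments} to both dissections we get
  \[
    F_{b,x}=\frac{F_{P,\ell}}{a_1}=\frac GD
  \]
  for some $G\in\R[t]$. By Lemma \ref{lem-gauss} we have
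  $\val(G)=\val(F_{b,x})\geq0$, that is, $G\in\co[t]$.

  Suppose that $x\notin\co^M$, and let $\mu$ be the inverse of an entry of
  $x$ of least valuation. Then $\mu\in\fm$, and $x'=\mu x$ lies in $\co^M$
  and has an entry equal to $1$. In $\co[[t]]$ we have
  \[
    F_{b,x'}(t)=F_{b,x}(\mu t)=\frac{G(\mu t)}{D(\mu t)}.
  \]
  Modulo $\fm$ the right hand side is the constant $G(0)$. So
  $F_{\overline b,\overline{x'}}$ is constant although
  $\overline{x'}\neq0$, which contradicts Lemma \ref{lem-constant}.
\end{proof}

\section{The corner equations}\label{sec-corner}

The moment equations have degrees up to $M$. If the pattern is known, they
can be replaced by the conditions that the residues at each vertex add up
correctly.

It is convenient to use the variable $z=1/t$. If
$x_{i0},\dots,x_{id}$ are distinct for each $i$, the partial fraction
expansion gives
\begin{equation}\label{eq-partial}
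  z^{-d-1}F_{a,x}(1/z)=\sum_{i=1}^m\frac{a_i}{\prod_j(z-x_{ij})}
  =\sum_{i,j}\frac{y_{ij}}{z-x_{ij}},
\end{equation}
where the $y_{ij}$ are determined by
\begin{equation}\label{eq-corner1}
  y_{ij}\prod_{k\neq j}(x_{ij}-x_{ik})=a_i .
\end{equation}
Fix a reference dissection with vertex set $V_0$, and a linear form $\ell$
which is injective on $V_0$. Applying Lemma \ref{lem-moments} and
\eqref{eq-partial} to the reference dissection we obtain
\begin{equation}\label{eq-residues}
  z^{-d-1}F_{P,\ell}(1/z)=\sum_{p\in V_0}\frac{\rho_p}{z-\ell(p)}
\end{equation}
with real numbers $\rho_p$. If $V_0$ and $\ell$ are defined over a field
$K$, then the volumes of the reference dissection lie in $K$, and hence so
do the $\rho_p$.

\begin{definition}\label{def-corner}
  The \emph{corner equations} attached to $\ell$ and a pattern are the
  following equations for $(x,y)\in\C^M\times\C^M$:
  \begin{enumerate}
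  \item the $M$ equations \eqref{eq-corner1};
  \item for each unlabelled block, that the $x_{ij}$ in this block are
    equal and that the $y_{ij}$ in this block sum to $0$;
  \item for each block with label $p$, that the $x_{ij}$ in this block are
    equal to $\ell(p)$ and that the $y_{ij}$ in this block sum to
    $\rho_p$.
  \end{enumerate}
\end{definition}

\begin{proposition}\label{prop-corner}
  Let $\sigma$ be a framed dissection of $P$ with volumes $a$, and let
  $\ell$ be injective on the union of $V_0$ and the vertex set of
  $\sigma$. Then the corner equations attached to $\ell$ and the pattern
  of $\sigma$ have at most $(d+1)^M$ complex solutions, and one of these
  satisfies $x=\ell(\sigma)$.
\end{proposition}
\begin{proof}
  Put $x=\ell(\sigma)$ and define $y$ by \eqref{eq-corner1}. By Lemma
  \ref{lem-moments} the rational functions \eqref{eq-partial} and
  \eqref{eq-residues} agree. By the choice of $\ell$, different blocks
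  have different values of $x_{ij}$, and the value of a block is $\ell(p)$
  with $p\in V_0$ exactly if the block has label $p$. Comparing residues,
  we see that $(x,y)$ is a solution. We also see that $\rho_p=0$ for each
  $p\in V_0$ which is not the label of a block.

  Now let $(x,y)$ be any complex solution. Since $a_i\neq0$, the equations
  \eqref{eq-corner1} force $x_{i0},\dots,x_{id}$ to be distinct, so
  \eqref{eq-partial} holds. We group its terms by blocks. An unlabelled
  block contributes $0$, and a block with label $p$ contributes
  $\rho_p/(z-\ell(p))$. By the last sentence of the previous paragraph the
  sum is \eqref{eq-residues}. Hence $F_{a,x}=F_{P,\ell}$. Proposition
  \ref{prop-finite} leaves only finitely many possibilities for $x$, and
  $x$ determines $y$.

  The solution set is thus finite. It is cut out by $M$ equations of
  degree $d+1$ and by linear equations, so B\'ezout's inequality gives the
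  bound.
\end{proof}

\section{Counting patterns}\label{sec-patterns}

It remains to bound the number of patterns in the two cases of Theorem
\ref{thm-main}(d). The volumes play no role here. Recall that in both
cases $V_0$ is the set of vertices of $P$.

In the plane we use Tutte's theorem \cite{Tut63} that the number of rooted
planar maps with $e$ edges is
$2\cdot3^e\,(2e)!/(e!\,(e+2)!)$, which is at most $12^e$.

\begin{proposition}\label{prop-plane}
  There is a constant $B$ such that the dissections of any simple polygon
  $P$ into $m$ triangles can be framed so that at most $B^m\,m!$ patterns
  occur.
\end{proposition}
\begin{proof}
  Let $V$ be the vertex set of a dissection, so that $|V|\le3m$. It
  contains $V_0$: around a point outside $V$ each triangle fills an angle
  of $0$, $\pi$ or $2\pi$, whereas the angle of $P$ at a vertex is not a
  multiple of $\pi$. Subdivide all sides of all triangles at the points of
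  $V$. This gives a simple plane graph on $V$, which has at most $9m$
  edges. Its faces are the $m$ open triangles and the exterior of $P$.
  Each face has connected boundary, so the graph is connected. We root it
  at the edge of $\partial P$ which leaves a fixed vertex of $P$ in the
  counterclockwise direction.

  There are at most $9m\cdot12^{9m}$ possibilities for this rooted map,
  and we fix one representative of each. For each of the at most $18m$
  angles of the map we record whether it is equal to $\pi$. We also record
  the numbering of the $m$ bounded faces.

  The angles different from $\pi$ in the $i$-th bounded face give the
  three vertices of $\sigma_i$. We frame $\sigma_i$ by a fixed ordering of
  the vertices of the representative. The angles different from $\pi$ in
  the outer face, read from the root, give the vertices of $P$ in their
  cyclic order. So the recorded data determine the pattern, and there are
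  at most $9m\cdot12^{9m}\cdot2^{18m}\cdot m!$ possibilities for them.
\end{proof}

In higher dimension we use the following theorem of Adiprasito and
Benedetti (\cite{AB20}, Theorem 2.5 of the arXiv version). For each $d$
there is a constant $A_d$ such that the triangulations of convex
$d$-polytopes with $m$ simplices of dimension $d$, new vertices being
allowed, fall into at most $A_d^m$ isomorphism classes of simplicial
complexes.

\begin{proposition}\label{prop-triang}
  There is a constant $B_d$ such that the triangulations of any convex
  $d$-polytope $P$ into $m$ simplices can be framed so that at most
  $B_d^m\,m!$ patterns occur.
\end{proposition}
\begin{proof}
  Fix a representative of each of the at most $A_d^m$ isomorphism classes,
  together with an ordering of its vertices. Given a triangulation, we
  identify its simplicial complex $T$ with the representative and frame it
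  by this ordering. There are $m!$ possible numberings of the
  $d$-simplices, and the numbering determines the blocks of the pattern.
  To determine the labels we have to say which vertex of $T$ is which
  vertex of $P$.

  Call the smallest face of $P$ containing a simplex of $T$ its
  \emph{carrier}. For each of the at most $2^{d+1}m$ simplices of $T$ we
  record the dimension of its carrier. The $k$-simplices with
  $k$-dimensional carrier are those which triangulate the $k$-faces of
  $P$. For $k\geq1$, two of them lie in the same $k$-face if and only if
  they are joined by a chain of such simplices in which consecutive
  members share a $(k-1)$-simplex with $k$-dimensional carrier. The
  recorded dimensions therefore determine the collection of subcomplexes
  of $T$ which triangulate the faces of $P$. Ordered by inclusion, this
  collection is isomorphic to the face poset of $P$, and it remains to
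  specify the isomorphism.

  An isomorphism between face posets of polytopes is determined by the
  image of one complete flag. So the number of choices is at most the
  number of complete flags $G_0\subset\dots\subset G_d$ of $P$. Each such
  flag is the sequence of carriers of a complete flag of $T$: start with
  the vertex $G_0$, and extend a $k$-simplex of $T$ in $G_k$ to a
  $(k+1)$-simplex of $T$ in $G_{k+1}$. Hence $P$ has at most $(d+1)!\,m$
  complete flags. Altogether at most
  \[
    A_d^m\cdot m!\cdot(d+1)^{2^{d+1}m}\cdot(d+1)!\,m
  \]
  patterns occur.
\end{proof}

\end{document}
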